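\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\V}{\mathsf V}
\newcommand{\Sg}{\mathsf{Sg}}
\newcommand{\RSg}{\mathsf{RSg}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\ld}{\backslash}
\newcommand{\PN}{\mathcal P(\mathbb N)}

\title[Dominoes and Dilemmas]{Dominoes and Dilemmas:\\ Decidability dichotomies for associative logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\V$ be any variety of bounded distributive lattices with arbitrary further operations. Adding an associative operator to $\V$ gives an undecidable equational theory if $\V$ validates both a proper case distinction and a conditional law of excluded middle. In every other case the Turing degree of the theory is unchanged. For an associative operator with residuals the same dichotomy holds, with undecidability arising from a conditional law of excluded middle or of explosion. This answers, for all distributive logics, Knudstorp's question of how much negation makes associativity undecidable.
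\end{abstract}

\maketitle

\section{Introduction}

In the 1990s, Kurucz, N\'emeti, Sain and Simon \cite{KNSS} showed that a single associative operator makes the equational theory of Boolean algebras undecidable. Knudstorp \cite{Knu} explained this by a domino problem and extended it to a large interval of modal logics. He then asked how much negation the phenomenon requires. He reported that, by unpublished work with Jipsen, Heyting algebras with an associative operator are decidable, and suggested that classical negation may be needed.

The boundary moves when the operator has residuals. Distributive residuated lattices are decidable by a theorem of Kozak \cite{Kozak}. Galatos, Jipsen, Knudstorp and Ramanayake \cite{GJKR} recently proved that a negation satisfying $x\land\neg x=\bot$ makes them undecidable, and thereby settled the decision problem for the logic of bunched implications.

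Here we locate both boundaries exactly. The base may be any variety $\V$ of bounded distributive lattices with further operations. These need not be monotone, and $\V$ need not be canonical, finitely based or generated by finite algebras. Only three kinds of law turn out to matter.

\begin{Definition}\label{def:laws}
Let $p,q$ be variables and $\varphi,\psi,\beta,\delta$ terms of $\V$.
\begin{itemize}
\item A \emph{case distinction} is a valid inequality $p\le\varphi\lor\psi$ such that neither $p\le\varphi$ nor $p\le\psi$ is valid.
\item An \emph{excluded middle} is a valid inequality $\beta\le q\lor\delta$ such that $q$ does not occur in $\beta$ and $\beta\le\delta$ is not valid.
\item An \emph{explosion} is a valid inequality $\beta\land q\le\delta$ such that $q$ does not occur in $\delta$ and $\beta\le\delta$ is not valid.
\end{itemize}
\end{Definition}

The prototypes of the last two are $\top\le q\lor\neg q$ and $\neg q\land q\le\bot$. For decidable $\V$, our main results (Theorems~\ref{th:sg} and~\ref{th:rsg}) say the following.

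\begin{quote}
Adding an associative operator gives an undecidable theory if and only if $\V$ has a case distinction \emph{and} an excluded middle.

Adding a residuated associative operator gives an undecidable theory if and only if $\V$ has an excluded middle \emph{or} an explosion.
\end{quote}

Section~\ref{sec:prelim} fixes the setting and introduces \emph{charts}, from which all our algebras are built. Section~\ref{sec:method} derives the theorems from four lemmas and draws consequences, among them:
\begin{itemize}
\item Classical negation is not needed. An associative operator makes every consistent intermediate logic of finite depth undecidable (Th.~\ref{th:int}).
\item It preserves the decidability of every intermediate logic with the disjunction property (Th.~\ref{th:int}).
\item G\"odel--Dummett logic is the only consistent axiomatic extension of the fuzzy logic MTL that stays decidable (Th.~\ref{th:mtl}).
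\item With residuals, De Morgan negation gives a decidable theory and Kleene negation an undecidable one (Th.~\ref{th:dm}).
\end{itemize}
Section~\ref{sec:tiling} proves the two tiling lemmas, using the staircase argument of \cite{Knu}. Sections~\ref{sec:op} and~\ref{sec:res} prove the two chart lemmas, which give decidability. Section~\ref{sec:features} discusses what each law contributes.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\V$ is a nontrivial variety in a finite signature containing $\land,\lor,\bot,\top$, whose members are bounded distributive lattices under these operations. We write $\Eq(\mathsf K)$ for the equational theory of a class $\mathsf K$, and call $\mathsf K$ decidable if $\Eq(\mathsf K)$ is.

\begin{Definition}[Varieties]
$\Sg(\V)$ consists of the members of $\V$ expanded by an associative operation $\circ$ that preserves finite joins, including $\bot$, in each argument. $\RSg(\V)$ consists of their expansions by operations $\ld$ and $/$ such that
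\[
a\circ b\le c\iff b\le a\ld c\iff a\le c/b .
\]
\end{Definition}

Both classes are varieties, finitely axiomatised over $\V$. Every member of $\V$ expands to a member of each, with constant product $\bot$ and constant residuals $\top$. So $\Eq(\V)$ reduces to both theories. We let $\circ$ bind more tightly than $\land$ and $\lor$.

\begin{Definition}[Frames]
A \emph{frame} is a set $Y$ with a map $\cdot:Y^2\to\mathcal P(Y)$ whose lifting to subsets is associative. We write $z\preceq z'$ if every product $y\cdot y'$ containing $z$ contains $z'$.
\end{Definition}

The prime filters of $A\in\Sg(\V)$ form a frame, with $x\in y\cdot z$ iff $a\circ b\in x$ for all $a\in y$ and $b\in z$. This follows from the usual \emph{squeeze lemma}: if $G,H$ are filters and a prime filter $x$ contains $a\circ b$ for all $a\in G$, $b\in H$, then $x\in y\cdot z$ for some prime filters $y\supseteq G$ and $z\supseteq H$. (Separate $G$ from the ideal $\{a:\exists b\in H\ a\circ b\notin x\}$, and repeat on the other side.) In particular, $a\circ b\in x$ iff $x\in y\cdot z$ for some $y\ni a$ and $z\ni b$.

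\begin{Definition}[Charts]
A \emph{chart} on $C\in\V$ consists of a frame $Y$ and maps $\kappa,\kappa^*:Y\to C$ such that
\begin{itemize}
\item[(C1)] $\kappa(z)\not\le\kappa^*(z)$;
\item[(C2)] $\kappa(z)\le\kappa^*(z')$ unless $z\preceq z'$;
\end{itemize}
and all joins of values of $\kappa$ and meets of values of $\kappa^*$ exist. For $f,g\in C$ put
\begin{align*}
f^+&=\{z:f\not\le\kappa^*(z)\},& f\circ g&=\bigvee\{\kappa(z):z\in f^+\cdot g^+\},\\
f^-&=\{z:\kappa(z)\le f\},& f\ld g&=\bigwedge\{\kappa^*(z):f^+\cdot z\not\subseteq g^-\},\\
&& g/f&=\bigwedge\{\kappa^*(z):z\cdot f^+\not\subseteq g^-\}.
\end{align*}
The chart is \emph{finite} if $Y$ is finite and $C$ is a finitely generated free algebra of $\V$.
\end{Definition}

\begin{Lemma}\label{lm:chart}
Every chart makes $C$ a member of $\RSg(\V)$, and $(f\circ g)^+=f^+\cdot g^+$.
\end{Lemma}

\begin{proof}
Each of $f\circ g\le h$, $g\le f\ld h$ and $f\le h/g$ is equivalent to $f^+\cdot g^+\subseteq h^-$. Next, $z'\in(f\circ g)^+$ iff $\kappa(z)\not\le\kappa^*(z')$ for some $z\in f^+\cdot g^+$. By (C1) and (C2), this holds iff $z'\in f^+\cdot g^+$. Associativity now follows from that of $Y$.
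\end{proof}

We identify a chart with its algebra. The following infinite charts take the place of the powerset algebras of \cite{Knu}.

\begin{Definition}[Weighted powers]
Let $F$ be the countably generated free algebra of $\V$. Regard $\PN$ as a frame, with $Z\in Z_1\cdot Z_2$ iff $Z$ is the disjoint union of $Z_1$ and $Z_2$. Choose for each $Z$ a \emph{weight} $(c_Z,d_Z)\in F^2$ with $c_Z\not\le d_Z$. On $F^{\PN}$, let $\kappa(Z)$ be $c_Z$ at $Z$ and $\bot$ elsewhere, and let $\kappa^*(Z)$ be $d_Z$ at $Z$ and $\top$ elsewhere. This chart is a \emph{weighted power}.
\end{Definition}

In a weighted power, $Z\in f^+$ iff $f(Z)\not\le d_Z$. The value $(f\circ g)(Z)$ is $c_Z$ if $Z\in f^+\cdot g^+$, and $\bot$ otherwise. The product is commutative.

\section{Method and scope}\label{sec:method}

A case distinction may supply only one bit of information at a point, so we use a binary form of the domino problem. A \emph{pattern set} is a set $W$ of maps $\{0,\dots,k-1\}^2\to\{0,1\}$, for some $k\ge1$. A binary array \emph{avoids} $W$ if none of its $k\times k$ blocks lies in $W$. Call $W$ \emph{solvable} if some $\tau:\mathbb Z^2\to\{0,1\}$ avoids it. By compactness, if $W$ is unsolvable then, for some $n$, no $n\times n$ array avoids it.

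\begin{Proposition}\label{pr:berger}
Solvability of pattern sets is undecidable.
\end{Proposition}

\begin{proof}
By Berger's theorem \cite{Berger}, it is undecidable whether a finite set of Wang tiles tiles the plane. Code the $i$th of $m$ tiles by the horizontal word $110^i10^{m+1-i}$, and put $k=3(m+4)$. Let $W$ consist of the blocks that do not occur in the code of any correctly tiled rectangle of width $4$ and height $k$. The factor $11$ marks the start of each word, and any two neighbouring words fit in one block. Hence the arrays avoiding $W$ are exactly the translates of codes of tilings.
\end{proof}

The dichotomies rest on two \emph{tiling lemmas} and two \emph{chart lemmas}.

\begin{Lemma}\label{lm:t1}
Suppose $\V$ has a case distinction and an excluded middle. From $W$ one can compute an inequality that is valid in $\Sg(\V)$ if $W$ is unsolvable, and fails in a weighted power if $W$ is solvable.
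\end{Lemma}

\begin{Lemma}\label{lm:t2}
If $\V$ has an excluded middle or an explosion, the same holds for $\RSg(\V)$.
\end{Lemma}

\begin{Lemma}\label{lm:c1}
If $\V$ has no case distinction, or no excluded middle, then every inequality that fails in $\Sg(\V)$ fails in a finite chart.
\end{Lemma}

\begin{Lemma}\label{lm:c2}
If $\V$ has neither an excluded middle nor an explosion, then every inequality that fails in $\RSg(\V)$ fails in a finite chart.
\end{Lemma}

\begin{Theorem}\label{th:sg}
If $\V$ has a case distinction and an excluded middle, then $\Sg(\V)$ is undecidable, as is every subclass containing the (reducts of) weighted powers. Otherwise $\Eq(\Sg(\V))$ is Turing equivalent to $\Eq(\V)$.
\end{Theorem}

\begin{Theorem}\label{th:rsg}
If $\V$ has an excluded middle or an explosion, then $\RSg(\V)$ is undecidable, as is every subclass containing the weighted powers. Otherwise $\Eq(\RSg(\V))$ is Turing equivalent to $\Eq(\V)$.
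\end{Theorem}

\begin{proof}[Proof of both theorems]
Undecidability follows from the tiling lemmas and Proposition~\ref{pr:berger}. In the remaining cases, work with an oracle for $\Eq(\V)$. The valid equations can be enumerated by equational deduction. The oracle decides the order of the free algebras of $\V$, so we can also list all finite charts and compute their operations. By the chart lemmas, this enumerates the invalid equations.
\end{proof}

\begin{Corollary}
In the second case of either theorem, if $\V$ is generated by its finite members, then so is the expanded variety.
\end{Corollary}

\begin{proof}
A refutation in a finite chart on $C$ depends on finitely many non-inequalities: the refuted one, those in (C1), and those determining $f^+$ and $f^-$ for the values $f$ of subterms. Map $C$ to a finite member of $\V$ preserving all of them, and take the image of the chart.
\end{proof}

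We now apply the criteria. The first consequence covers Boolean and bi-Heyting algebras, with any further operations.

\begin{Corollary}\label{co:lem}
If $\V$ validates $\top\le q\lor\delta$ but not $\top\le\delta$, for some term $\delta$, then $\Sg(\V)$ and $\RSg(\V)$ are undecidable.
\end{Corollary}

\begin{proof}
This is an excluded middle, and $p\le q\lor\delta$ is a case distinction for fresh $p$.
\end{proof}

For the background on intermediate logics used next, see \cite{CZ}.

\begin{Theorem}\label{th:int}
Let $\V$ be the variety of Heyting algebras of a consistent intermediate logic $L$.
\begin{enumerate}
\item If $L$ has finite depth, then $\Sg(\V)$ is undecidable.
\item If $L$ has the disjunction property, then $\Sg(\V)$ is decidable iff $L$ is.
\item The conclusion of (2) also holds if $L$ is Kripke complete and its rooted frames are closed under adding a new root. This includes G\"odel--Dummett logic and the logic of weak excluded middle.
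\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Put $bd_0=\bot$ and $bd_{n+1}=q_{n+1}\lor(q_{n+1}\to bd_n)$. Take the least $n$ with $bd_{n+1}\in L$. Then $q_{n+1}\to bd_n\notin L$, so Corollary~\ref{co:lem} applies.

(2) The inequality $p\le\varphi$ is valid iff substituting $\top$ for $p$ in $\varphi$ gives a theorem. So $\V$ has no case distinction.

(3) Suppose $\beta$ holds and $\delta$ fails at the root of a model on an $L$-frame, and $q$ does not occur in $\beta$. Add a new root at which $q$ is false and all other variables are as at the old root. There $\beta$ holds, while $q$ and $\delta$ fail. So $\V$ has no excluded middle.
\end{proof}

MTL-algebras form the variety generated by bounded commutative integral residuated chains \cite{EG}. We write $\&$ and $\to$ for their own product and residual. Those with $\&=\land$ are the G\"odel algebras.

\begin{Theorem}\label{th:mtl}
For a nontrivial variety $\V$ of MTL-algebras, $\Sg(\V)$ is decidable iff $\V$ is the variety of all G\"odel algebras.
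\end{Theorem}

\begin{proof}
G\"odel algebras are covered by Theorem~\ref{th:int}(3). Conversely, let $\Sg(\V)$ be decidable. As $p\le(a\to b)\lor(b\to a)$ is a case distinction, $\V$ has no excluded middle. Comparing $p$ with $q$ shows that every chain satisfies
\[
p\land(p\to s)\le q\lor(q\to s).
\]
So $\V$ satisfies $p\land(p\to s)\le q\to s$. Taking $q=\top$ and $s=p\mathbin{\&}p$ gives $p\le p\mathbin{\&}p$, whence $\V$ consists of G\"odel algebras. Every proper subvariety of these has finite depth and is excluded by Theorem~\ref{th:int}(1).
\end{proof}

By Kleene algebras we mean the De Morgan algebras satisfying $p\land\neg p\le q\lor\neg q$.

\begin{Theorem}\label{th:dm}
For De Morgan algebras, both $\Sg(\V)$ and $\RSg(\V)$ are decidable. The same holds for every decidable $\V$ whose operations are all order-preserving. For Kleene algebras, $\Sg(\V)$ is decidable and $\RSg(\V)$ is not.
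\end{Theorem}

\begin{proof}
If all operations are order-preserving, substituting $\bot$ or $\top$ for $q$ shows that there is no excluded middle and no explosion. A free De Morgan algebra is the free bounded distributive lattice on the literals. So the same argument works with the lattice endomorphisms that send $q$ to $\bot$ or $\top$ and fix all other literals, including $\neg q$.

The Kleene law is an excluded middle. Suppose $p\le\varphi\lor\psi$ is valid in Kleene algebras. In the three-element chain, give $p$ the top value and all other variables the middle value. One disjunct, say $\varphi$, gets the top value. Its disjunctive normal form then has a conjunction with no literal other than $p$, so $p\le\varphi$ is valid. Thus there is no case distinction. Both base varieties are generated by a finite algebra, hence decidable.
\end{proof}

The table collects some instances. Starred entries follow from, or are announced in, \cite{KNSS,Knu,Kozak,GJKR}.

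\begin{center}
\begin{tabular}{lll}
$\V$ & $\Sg(\V)$ & $\RSg(\V)$\\ \hline
distributive lattices & decidable$^*$ & decidable$^*$\\
De Morgan algebras & decidable & decidable\\
Kleene algebras & decidable & undecidable\\
Heyting algebras & decidable$^*$ & undecidable$^*$\\
G\"odel algebras & decidable & undecidable$^*$\\
three-valued G\"odel algebras & undecidable & undecidable$^*$\\
MV-algebras & undecidable & undecidable\\
Boolean algebras & undecidable$^*$ & undecidable$^*$
\end{tabular}
\end{center}

\section{Proofs of the tiling lemmas}\label{sec:tiling}

Fix a pattern set $W$ of block size $k$. Given elements or terms $x,y,b_0,b_1$, put
\begin{gather*}
u=x\circ\top\circ y,\qquad
\bad=\bigvee_{\omega\in W}\ \bigwedge_{i,j<k}x^i\circ b_{\omega(i,j)}\circ y^j,\\
\Diamond f=f\lor\top\circ f\lor f\circ\top\lor\top\circ f\circ\top .
\end{gather*}
Powers refer to $\circ$, and zeroth powers are omitted. The grid in the next proof is obtained as in \cite{Knu}.

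\begin{Lemma}\label{lm:grid}
If $W$ is unsolvable, there is $n$ such that, in every member of $\Sg(\V)$, $u\le b_0\lor b_1$ implies $x^n\circ\top\circ y^n\le\Diamond\bad$.
\end{Lemma}

\begin{proof}
Choose $n$ so that no $n\times n$ array avoids $W$. Let $P_{00}$ be a prime filter containing $x^n\circ\top\circ y^n$. For $i<n$ there are prime filters $F_i\ni x$, $G_i\ni y$ and $P_{i+1,i+1}$ with $P_{ii}\in F_i\cdot P_{i+1,i+1}\cdot G_i$. We extend this diagonal to a grid $(P_{ij})_{i,j\le n}$ with
\[
P_{ij}\in F_i\cdot P_{i+1,j}\quad(i<n),\qquad P_{ij}\in P_{i,j+1}\cdot G_j\quad(j<n),
\]
by induction on $|i-j|$. For $i>j$ we already have $P_{i-1,j}\in F_{i-1}\cdot P_{i,j+1}\cdot G_j$. Associativity gives $P_{ij}\in P_{i,j+1}\cdot G_j$ with $P_{i-1,j}\in F_{i-1}\cdot P_{ij}$. The case $i<j$ is symmetric.

For $i,j<n$, the filter $P_{ij}$ contains $u$, hence $b_0$ or $b_1$. Choose one of them at each place. The resulting array has a block in $W$, so some $P_{ij}$ contains $\bad$. Then $P_{00}$ contains $x^i\circ\bad\circ y^j\le\Diamond\bad$.
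\end{proof}

The \emph{indicator} of a family of subsets of $\mathbb N$ is the function that is $\top$ on the family and $\bot$ elsewhere. In weighted powers, $x$ and $y$ will always be the indicators of the even singletons and the odd singletons, respectively.

\begin{Lemma}\label{lm:nobad}
If $W$ is solvable, there is a map $\bit:\PN\to\{0,1\}$ with the following property. In any weighted power, if $b_i^+\subseteq\bit^{-1}(i)$ for $i=0,1$, then $\bad^+=\varnothing$.
\end{Lemma}

\begin{proof}
Let $\tau$ avoid $W$. Assign to each $Z$ a position in $\mathbb Z^2$ so that deleting an even element adds $(1,0)$ and deleting an odd element adds $(0,1)$. This is done by choosing an origin in each class of sets modulo finite difference. Let $\bit(Z)$ be the value of $\tau$ at the position of $Z$.

The map $f\mapsto f^+$ is monotone and sends finite joins to unions. So if $Z\in\bad^+$, then for some $\omega\in W$ and all $i,j<k$, deleting suitable $i$ even and $j$ odd elements from $Z$ gives a set with bit $\omega(i,j)$. Thus $\omega$ occurs in $\tau$, a contradiction.
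\end{proof}

Below, the variables occurring in the given laws of $\V$ are interpreted in a weighted power by the corresponding free generators, as constant functions. All other variables are fresh.

\begin{proof}[Proof of Lemma~\ref{lm:t1}]
Let $p\le\varphi(p)\lor\psi(p)$ be a case distinction and $\beta\le q\lor\delta(q)$ an excluded middle, where parameters are suppressed. With variables $x,y,m,m'$, put
\begin{align*}
b_0&=u\land\varphi(u),&\mu&=m\land\beta,&\varepsilon&=m\land\delta(q\land x\circ\mu),\\
b_1&=u\land\psi(u),&\mu'&=m'\land\beta,&\varepsilon'&=m'\land\delta(q\land\mu'\circ y).
\end{align*}
The required inequality is
\begin{equation}\label{eq:down}
\mu\circ\mu'\le\Diamond(\varepsilon\lor\varepsilon'\lor\bad).
\end{equation}
The two laws give $u\le b_0\lor b_1$, as well as $\mu\le x\circ\mu\lor\varepsilon$ and $\mu'\le\mu'\circ y\lor\varepsilon'$. Iterating the last two gives, for all $n$,
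\[
\mu\circ\mu'\le x^n\circ\mu\circ\mu'\circ y^n\lor\Diamond(\varepsilon\lor\varepsilon').
\]
If $W$ is unsolvable, \eqref{eq:down} follows by Lemma~\ref{lm:grid}.

Suppose $W$ is solvable. Let $m$ indicate the infinite sets of even numbers, and $m'$ the infinite sets of odd numbers. Give all these sets the weight $(\top,\delta)$. Give any other $Z$ the weight $(p,\psi)$ if $\bit(Z)=0$, and $(p,\varphi)$ if $\bit(Z)=1$. These are legitimate weights by Definition~\ref{def:laws}.

If $u(Z)\ne\bot$, then $Z$ contains numbers of both parities, so $u(Z)=p$. Hence $b_i(Z)\le d_Z$ whenever $\bit(Z)\ne i$, and $\bad^+=\varnothing$. Every infinite set $Z$ of even numbers lies in $\mu^+$, because $\beta\not\le\delta$. Removing an element leaves another such set, so $(x\circ\mu)(Z)=\top$ and $\varepsilon(Z)=\delta=d_Z$. Elsewhere $\varepsilon$ is $\bot$. Thus $\varepsilon^+=\varnothing$, and likewise $\varepsilon'^+=\varnothing$. Applying $(\cdot)^+$ to the right side of \eqref{eq:down} therefore gives $\varnothing$, whereas $\mathbb N\in(\mu\circ\mu')^+$.
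\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:t2}]
Now let $b_0,b_1,x_0,y$ be variables, and put $x=x_0\land((b_0\lor b_1)/\top)$. Then $u\le x\circ\top\le b_0\lor b_1$ is valid. When $W$ is solvable, we interpret $b_i$ as the indicator of $\bit^{-1}(i)$, and $x_0$ as that of the even singletons. Then $b_0\lor b_1=\top$, so $x=x_0$, and $\bad^+=\varnothing$.

If $\V$ has an excluded middle, use \eqref{eq:down} with these $x,b_0,b_1$. The preceding proof applies, with the weights $(p,\psi)$ and $(p,\varphi)$ replaced by $(\top,\bot)$.

Suppose instead that $\beta(q)\land q\le\delta$ is an explosion. With a variable $m$, put
\[
\eta=\delta\lor m\lor\Diamond\bad,\quad \zeta=(x\ld\eta)/y,\quad
\xi=\beta(q\lor\zeta)\lor m,\quad \theta=\xi\land((\top\ld\xi)/\top).
\]
The required inequality is $\theta\le\eta$.

Write $\theta_i=x^i\circ\theta\circ y^i$. Then $\theta_i\le\xi$ for all $i\ge0$, and the explosion gives $\xi\land\zeta\le\eta$. If $\theta_{i+1}\le\eta$, then $\theta_i\le\zeta$ by residuation, and so $\theta_i\le\eta$. If $W$ is unsolvable, Lemma~\ref{lm:grid} gives $\theta_n\le\eta$ for some $n$. Hence $\theta\le\eta$.

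If $W$ is solvable, give the sets $D_i=\{0,\dots,2i-1\}$, for $i\ge0$, the weight $(\beta,\bot)$. Give all other sets the weight $(\top,\bot)$, and let $m$ be their indicator. Then $\Diamond\bad=\bot$, so $\eta(D_i)=\delta$. If $D_i\in\zeta^+$, then $x\circ\zeta\circ y\le\eta$, evaluated at $D_{i+1}$, gives $\beta\le\delta$. This is false, so $\zeta(D_i)=\bot$. It follows that $\xi(Z)=c_Z$ for every $Z$. Hence every product lies below $\xi$, and $\theta=\xi$. Finally $\theta(D_0)=\beta\not\le\delta=\eta(D_0)$.
\end{proof}

\section{Proof of the first chart lemma}\label{sec:op}

Fix an inequality that fails in $A\in\Sg(\V)$ under some valuation. Let $\Sigma$ be its set of subterms, and write $\bar\varphi$ for the value of $\varphi$ in $A$. Let $Q\subseteq\Sigma$ consist of the terms of the form $s\circ t$. If $v$ assigns elements of some $C\in\V$ to the variables of $\Sigma$ and to the members of $Q$, then $\varphi^v$ denotes the value of $\varphi$ with its maximal subterms in $Q$ treated as variables.

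\begin{Definition}
Let $Y$ be a finite frame and $\lambda:Y\to\mathcal P(\Sigma)$. Write $\|\varphi\|=\{y:\varphi\in\lambda(y)\}$. A \emph{witness} for $y\in Y$ consists of $C\in\V$, an assignment $v$ as above, a map $\kappa:Y\to C$ and a prime filter $F$ of $C$, such that
\begin{itemize}
\item[(W1)] $v(\chi)=\bigvee\{\kappa(y'):y'\in\|\chi\|\}$ for $\chi\in Q$;
\item[(W2)] $\kappa(y)\in F$, and $\kappa(y')\in F$ only if $y'\preceq y$;
\item[(W3)] $\lambda(y)=\{\varphi:\varphi^v\in F\}$.
\end{itemize}
We call $(Y,\lambda)$ a \emph{quasimodel} if every point has a witness and $\|s\circ t\|=\|s\|\cdot\|t\|$ for all $s\circ t\in Q$.
\end{Definition}

\begin{Lemma}\label{lm:quasi}
For every quasimodel there is a finite chart, with a valuation, in which the value $f$ of each $\varphi\in\Sigma$ satisfies $f^+=\|\varphi\|$.
\end{Lemma}

\begin{proof}
Let $C$ be free on the variables of $\Sigma$ and new variables $e_y$ $(y\in Y)$. Let $v$ fix the variables of $\Sigma$, and put
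\[
v(\chi)=\bigvee_{y\in\|\chi\|}e_y,\qquad \kappa(y)=e_y,\qquad
\kappa^*(y)=\bigvee_{\varphi\notin\lambda(y)}\varphi^v\lor\bigvee_{y'\not\preceq y}e_{y'}.
\]
Then (C2) holds. A witness for $y$ determines a homomorphism out of $C$. The preimage of its prime filter contains $e_y$ and all $\varphi^v$ with $\varphi\in\lambda(y)$, and omits $\kappa^*(y)$. This gives (C1) and $(\varphi^v)^+=\|\varphi\|$. Hence $s^v\circ t^v=v(s\circ t)$, and by induction $\varphi^v$ is the value of $\varphi$ in the chart.
\end{proof}

It therefore suffices to find a quasimodel in which some label contains the left side of our inequality and omits the right side.

\subsection{No case distinction}\label{sub:words}

Let $X$ be the frame of prime filters of $A$, regarded as an alphabet. For nonempty words, write $w\Rightarrow w'$ if $w'$ is obtained from $w$ in zero or more steps, each replacing a letter $x$ either by a word $yz$ with $x\in y\cdot z$ or by a letter $x'\subseteq x$. Let $\langle x_1\dots x_n\rangle$ be the set of prime filters containing all $a_1\circ\dots\circ a_n$ with $a_i\in x_i$. From the definition and the squeeze lemma,
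\begin{equation}\label{eq:words}
w\Rightarrow w'\text{ implies }\langle w\rangle\subseteq\langle w'\rangle,\qquad
\langle w'w''\rangle\subseteq\langle w'\rangle\cdot\langle w''\rangle .
\end{equation}

Put $\pi(x)=\{\chi\in Q:\bar\chi\in x\}$. Let $C$ be free on the variables of $\Sigma$, a variable $e$, and a variable $e_\pi$ for each set $\pi$ of the form $\pi(x)$. As $\V$ is nontrivial and has no case distinction, ${\uparrow}e$ is a prime filter of $C$ containing no $e_\pi$.

Define languages $L_\varphi$ by recursion on $\varphi\in\Sigma$. Let
\[
L_{s\circ t}=\{w:w\Rightarrow w'w''\text{ for some }w'\in L_s,\ w''\in L_t\}.
\]
For $\varphi\notin Q$, a letter $x$ lies in $L_\varphi$ iff $\bar\varphi\in x$. A longer word $w$ lies in $L_\varphi$ iff $e\le\varphi^{v_w}$ in $C$, where $v_w$ fixes the variables and
\[
v_w(\chi)=\begin{cases}e\lor\bigvee_{\pi\ni\chi}e_\pi&\text{if }w\in L_\chi,\\
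\bigvee_{\pi\ni\chi}e_\pi&\text{otherwise.}\end{cases}
\]
Only proper subterms $\chi$ of $\varphi$ are involved here.

\begin{Lemma}\label{lm:words}
If $w\in L_\varphi$ and $x\in\langle w\rangle$, then $\bar\varphi\in x$. A letter $x$ lies in $L_\varphi$ iff $\bar\varphi\in x$.
\end{Lemma}

\begin{proof}
Use induction on $\varphi$. For products, apply \eqref{eq:words} and the squeeze lemma. For $\varphi\notin Q$, only the case of a longer word $w$ needs proof. Let $a$ be the meet of the $\bar\chi$ such that $\chi\in Q$ is a subterm of $\varphi$ and $w\in L_\chi$. By induction $a\in x$. Map $C$ to $A$ by the given valuation together with $e\mapsto a$ and $e_\pi\mapsto\bigwedge_{\chi\in\pi}\bar\chi$. The image of $\bigvee_{\pi\ni\chi}e_\pi$ is $\bar\chi$, since the two lie in the same prime filters. Hence $\varphi^{v_w}$ maps to $\bar\varphi$, and $a\le\bar\varphi$.
\end{proof}

Call a language \emph{recognisable} if it is the preimage of a set under a homomorphism $\gamma$ from the word semigroup to a finite semigroup. Such a language depends only on a finite partition of the alphabet, so these languages are closed under Boolean operations and concatenation as usual. Moreover,
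\[
\hat\gamma(w)=\{\gamma(w'):w\Rightarrow w'\}
\]
is a homomorphism to the power semigroup, since each step rewrites a single letter. So the set of words that rewrite into a recognisable language is recognisable, a familiar fact about context-free rules (cf.\ \cite{BO}). By induction, every $L_\varphi$ is recognisable.

Let $\gamma$ recognise all the $L_\varphi$. Let $Y$ be the finite set of pairs $[w]=(\gamma(w),\hat\gamma(w))$, with
\[
[w]\in[w']\cdot[w'']\iff\hat\gamma(w'w'')\subseteq\hat\gamma(w),\qquad
\lambda([w])=\{\varphi:w\in L_\varphi\}.
\]
This is a frame, because either bracketing of $[w_1]\cdot[w_2]\cdot[w_3]$ consists of the $[w]$ with $\hat\gamma(w_1w_2w_3)\subseteq\hat\gamma(w)$.

The inclusion $\|s\circ t\|\subseteq\|s\|\cdot\|t\|$ is immediate. Conversely, let $[w]\in[w']\cdot[w'']$ with $w'\in L_s$ and $w''\in L_t$. Then $w$ rewrites to a word with the same $\gamma$-value as $w'w''$. That word lies in $L_{s\circ t}$, and hence so does $w$.

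It remains to give witnesses. For a word $w$ of length at least two, use $C$, $v_w$ and ${\uparrow}e$. Choose a letter $x_\pi$ with $\pi(x_\pi)=\pi$ for each $\pi$. Let $\kappa(y)$ be the join of those $e_\pi$ with $[x_\pi]=y$, and of $e$ if $y=[w]$. Then (W1)--(W3) hold by construction.

For a letter $x$, use $A$, the given values and the filter $x$. For each $x'\in X$, let $k(x')$ be the meet of the $\bar\chi\in x'$ with $\chi\in Q$ and, if $x'\not\subseteq x$, of one element of $x'\setminus x$. Then $k(x')\in x'$. By the prime filter theorem, each $\bar\chi$ is a finite join of elements $k(x')$ with $\bar\chi\in x'$. Let $X_0$ consist of $x$ and the finitely many $x'$ so used, and put
\[
\kappa(y)=\bigvee\{k(x'):x'\in X_0,\ [x']=y\}.
\]
Lemma~\ref{lm:words} gives (W1) and (W3). If $k(x')\in x$, then $x'\subseteq x$, so $x\Rightarrow x'$ and $[x']\preceq[x]$. This gives (W2).

Some letter separates the two sides of our inequality. This proves the first case of Lemma~\ref{lm:c1}.

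\subsection{A graded frame}\label{sub:graded}

The following construction is also used in Section~\ref{sec:res}, where $A$ has residuals. Let $|\varphi|$ be the number of occurrences of variables and operation symbols in $\varphi$. Let $N$ bound these sizes on $\Sigma$, and fix $M\ge N$.

Define finite bounded sublattices $A_1\subseteq\dots\subseteq A_M$ of $A$. The first is generated by the $\bar\varphi$ with $\varphi\in\Sigma$. For $\ell>1$, $A_\ell$ is generated by $A_{\ell-1}$ and all $a\circ b$ with $a\in A_m$, $b\in A_n$ and $m+n=\ell$. Let $X_M$ consist of the pairs $(\ell,i)$ with $1\le\ell\le M$ and $i$ join-irreducible in $A_\ell$. Call $\ell$ the \emph{grade}, and put
\[
(\ell,i)\in(\ell_1,i_1)\cdot(\ell_2,i_2)\iff\ell\ge\ell_1+\ell_2\text{ and }i\le i_1\circ i_2 .
\]
In a finite distributive lattice, every element is a join of join-irreducibles, and these are join-prime. So either bracketing of a triple product amounts to $\ell\ge\ell_1+\ell_2+\ell_3$ and $i\le i_1\circ i_2\circ i_3$. Thus $X_M$ is a frame.

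Write $(\ell,i)\le(\ell',i')$ if $\ell\le\ell'$ and $i'\le i$. This implies $(\ell,i)\preceq(\ell',i')$. Say that $\varphi\in\Sigma$ is \emph{true} at $(\ell,i)$ if $i\le\bar\varphi$. Expanding into join-irreducibles also gives the following facts about terms in $\Sigma$, and their mirror images for $/$.
\begin{itemize}
\item[(G1)] Let $y\in y_1\cdot y_2$, with $s$ true at $y_1$. If $t$ is true at $y_2$, then $s\circ t$ is true at $y$. If $s\ld t$ is true at $y_2$, then $t$ is true at $y$.
\item[(G2)] If $s\circ t$ is true at $y$, of grade at least $|s|+|t|$, then $y\in y_1\cdot y_2$ for some $y_1,y_2$ of grades $|s|,|t|$ at which $s,t$, respectively, are true.
\item[(G3)] If $s\ld t$ is false at $y$, of grade $\ell\le M-|s|$, then there are $y_1$ of grade $|s|$ with $s$ true, and $y_0\in y_1\cdot y$ of grade $\ell+|s|$ with $t$ false.
\end{itemize}

Let $J$ be the set of join-irreducibles of $A_M$. For $j\in J$, let $j_\ell$ be the least element of $A_\ell$ above $j$. The points of $X_M$ are exactly the pairs $(\ell,j_\ell)$, and $\varphi$ is true at such a point iff $j\le\bar\varphi$.

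Let $C_0$ be free on the variables of $\Sigma$ and variables $p_j$ $(j\in J)$. Let $\ev:C_0\to A$ extend the valuation by $p_j\mapsto j$. For $j\in J$, choose a prime filter of $A$ whose trace on $A_M$ is ${\uparrow}j$, and let $G_j$ be its preimage in $C_0$. Let $C_0[r]$ be free on one more variable $r$, and write $f(\top)$ and $f(\bot)$ for the results of substituting for $r$. The absence of an excluded middle or an explosion is used only through the next lemma.

\begin{Lemma}\label{lm:filters}
Let $j\in J$.
\begin{enumerate}
\item If $\V$ has no excluded middle, then $C_0[r]$ has a prime filter $F_j^\downarrow$ with trace $G_j$ on $C_0$, such that $r\notin F_j^\downarrow$, and $f\in F_j^\downarrow$ implies $f(\top)\in G_j$.
\item If $\V$ has no explosion, then $C_0[r]$ has a prime filter $F_j^\uparrow$ with trace $G_j$ on $C_0$, such that $r\in F_j^\uparrow$, and $f(\bot)\in G_j$ implies $f\in F_j^\uparrow$.
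\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), it suffices to separate $G_j$ from the ideal generated by $r$ and $\{\delta:\delta(\top)\notin G_j\}$. If this is impossible, then $\beta\le r\lor\delta$ for some $\beta\in G_j$ and some such $\delta$. The hypothesis gives $\beta\le\delta$, hence $\beta\le\delta(\top)$, a contradiction. Part (2) is dual.
\end{proof}

\subsection{No excluded middle}

Take $M=N$. We label $X_N$ by recursion on the grade, maintaining:
\begin{itemize}
\item[$(*)$] If $y$ has grade $\ell$, then $\lambda(y)$ consists of terms true at $y$ and contains all such terms of size at most $\ell$.
\end{itemize}
For $y$ of grade $\ell$, the set $\pi(y)=\{s\circ t\in Q:y\in\|s\|\cdot\|t\|\}$ is determined by the lower grades. By (G1) and (G2), it satisfies $(*)$ as far as products are concerned. Let $v$ fix the variables of $\Sigma$ in $C_0[r]$, and put
\[
v(\chi)=\bigvee\{p_j:\chi\in\pi(\ell,j_\ell)\}\lor\bigvee\{r\land p_j:j\le\bar\chi\}.
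\]
For each $y$ of grade $\ell$, choose $j$ with $y=(\ell,j_\ell)$, and let $\lambda(y)=\{\varphi:\varphi^v\in F_j^\downarrow\}$.

Substituting $\top$ for $r$ turns $v(\chi)$ into $\bigvee\{p_i:i\le\bar\chi\}$. Hence $\ev(\varphi^v(\top))=\bar\varphi$, and all members of $\lambda(y)$ are true at $y$. If $|\chi|\le\ell$, then $v(\chi)$ already equals this join. So $\varphi^v\in C_0$ when $|\varphi|\le\ell$, which gives the rest of $(*)$.

We have $p_i\in F_j^\downarrow$ iff $j\le i$, and in that case $(\ell,i_\ell)\preceq y$. Since $r\notin F_j^\downarrow$, it follows that $\lambda(y)\cap Q=\pi(y)$.

Once all grades are labelled, we obtain a witness for $y$ from $C_0[r]$, $v$ and $F_j^\downarrow$. Let $\kappa(y')$ be the join of the $p_i$ with $y'=(\ell,i_\ell)$ and of the $r\land p_i$ with $y'=(N,i)$. Condition (W1) holds because the labels of grade $N$ consist of exactly the true terms. We have just checked (W2), and (W3) is the definition of $\lambda$.

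Some point of grade $N$ separates the two sides of our inequality. This completes the proof of Lemma~\ref{lm:c1}.

\section{Proof of the second chart lemma}\label{sec:res}

Assume that $\V$ has neither an excluded middle nor an explosion. Fix an inequality failing in $A\in\RSg(\V)$, and use the notation of Section~\ref{sub:graded} with $M=2N$. Call the terms $s\circ t$, $s\ld t$ and $t/s$ in $\Sigma$ \emph{multiplicative}.

We want truth to be preserved where there are enough grades below, and falsity where there are enough above. At every grade one of these holds for all of $\Sigma$, so one half of Lemma~\ref{lm:filters} applies. However, that lemma controls only one prime filter, while residuals depend on the others too. We keep those in check by building the labels into $\kappa$ and $\kappa^*$. To avoid circularity, each point carries two bounds on the sizes of the terms so built in.

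\subsection{The frame}

Put $a\oplus a'=\min(a+a',N)$ and $Y=X_{2N}\times\{1,\dots,N\}^2$. Let $(y,a,b)\in(y_1,a_1,b_1)\cdot(y_2,a_2,b_2)$ iff
\[
y\in y_1\cdot y_2,\qquad a\ge a_1\oplus a_2,\qquad b_1\ge b\oplus a_2,\qquad b_2\ge b\oplus a_1 .
\]
For either bracketing of a triple product, the numerical conditions say that $a\ge a_1\oplus a_2\oplus a_3$ and that $b_i\ge b\oplus a_m\oplus a_n$ whenever $\{i,m,n\}=\{1,2,3\}$. So $Y$ is a finite frame. Write $(y,a,b)\le(y',a',b')$ if $y\le y'$, $a\le a'$ and $b\ge b'$. This order is contained in $\preceq$.

For $j\in J$ and $g=(\ell,a,b)$, let $j[g]=((\ell,j_\ell),a,b)$. Every $z\in Y$ has this form. A term $\varphi$ is \emph{true} at $z$ if $j\le\bar\varphi$. Define ranks, which depend only on $g$, by
\[
\rho^+(z)=\min(\ell,a),\qquad\rho^-(z)=\min(2N-\ell,b),\qquad h(z)=\min(\rho^+(z),\rho^-(z)).
\]
Call $z$ \emph{low} if $\rho^+(z)\le\rho^-(z)$, and \emph{high} otherwise. Finally, write $(y,a,b)\sim_k(y,a',b')$ if $\min(a,k)=\min(a',k)$ and $\min(b,k)=\min(b',k)$.

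\subsection{Systems and labels}

A \emph{system} $S$ consists of an algebra $C\in\V$, a valuation of the variables of $\Sigma$, and finitely many \emph{lower} and \emph{upper attachments}. Each attachment is an element of $C$ placed at a point of $Y$. We require that if $c$ is a lower attachment at $z$ and $d$ an upper attachment at $z'$, then $c\le d$ or $z\le z'$.

By simultaneous recursion on $|\varphi|$, for $\varphi\in\Sigma$, we define a value $\varphi^S\in C$ in every system, membership of $\varphi$ in a label $\lambda(z)$ for every $z$, and two sets $[\varphi]^+,[\varphi]^-\subseteq Y$. For $z=(y,a,b)$ we abbreviate
\begin{align*}
\kappa_S(z)&=\bigvee\{c:c\text{ lower at some }(y,a',b),\ a'\ge a\}
\land\bigwedge_{\psi\in\lambda(z),\ |\psi|\le a}\psi^S,\\
\kappa^*_S(z)&=\bigwedge\{d:d\text{ upper at some }(y,a,b'),\ b'\ge b\}
\lor\bigvee_{\psi\notin\lambda(z),\ |\psi|\le b}\psi^S .
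\end{align*}

\emph{(R1) Values.} Variables and operations of $\V$ are evaluated in $C$. For multiplicative terms put
\begin{gather*}
[s\circ t]=[s]^+\cdot[t]^+,\\
[s\ld t]=\{z:[s]^+\cdot z\subseteq[t]^-\},\qquad
[t/s]=\{z:z\cdot[s]^+\subseteq[t]^-\}.
\end{gather*}
If $\chi$ is a product, $\chi^S$ is the join of the $\kappa_S(y,a,b)$ with $(y,a,b)\in[\chi]$ and $a<|\chi|$. If $\chi$ is a residual, $\chi^S$ is the meet of the $\kappa_S^*(y,a,b)$ with $(y,a,b)\notin[\chi]$ and $b<|\chi|$.

\emph{(R2) Labels.} If $|\varphi|\le h(z)$, then $\varphi\in\lambda(z)$ iff $\varphi$ is true at $z$. Otherwise $\varphi\in\lambda(z)$ iff $\varphi^{S_z}\in F_z$, with $S_z$ and $F_z$ as defined below.

\emph{(R3) Sets.} Let $z=(y,a,b)$. If $b\ge|\varphi|$, then $z\in[\varphi]^+$ iff $\varphi\in\lambda(z)$. Otherwise $z\in[\varphi]^+$ iff $\varphi^S\not\le\kappa^*_S(z)$ for some system $S$. Dually, if $a\ge|\varphi|$, then $z\in[\varphi]^-$ iff $\varphi\in\lambda(z)$. Otherwise $z\in[\varphi]^-$ iff $\kappa_S(z)\le\varphi^S$ for all systems $S$.

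\smallskip
To define $S_z$ and $F_z$, write $z=j[g]$ with $g=(\ell,a,b)$, where the choice of $j$ depends only on the first coordinate of $z$. Put
\[
\begin{array}{llll}
z\text{ low:}&g_0=g,&g_1=(\max(\ell,N),N,b),&F_z=F_j^\downarrow;\\[2pt]
z\text{ high:}&g_0=(\min(\ell,N),a,N),&g_1=g,&F_z=F_j^\uparrow.
\end{array}
\]
In the low case, $\rho^+(g_1)=N$ and $\rho^-(g_1)=\rho^-(z)$. In the high case, $\rho^+(g_0)=\rho^+(z)$ and $\rho^-(g_0)=N$. In both cases $h(g_0),h(g_1)\ge h(z)$, and $i[g_0]\le i[g_1]$ for all $i\in J$.

Put $p_i^*=\bigvee\{p_{i'}:i\not\le i'\}$. Let $T_z$ be the system on $C_0$ that has, for each $i\in J$, the lower attachment $p_i$ at $i[g_0]$ and the upper attachment $p_i^*$ at $i[g_1]$. The system $S_z$, on $C_0[r]$, has these attachments and, for each $i\in J$, two \emph{extra} ones:
\begin{align*}
\text{lower at }i[g_1]:&\quad r\land p_i\land\bigwedge\{\psi^{T_z}:|\psi|\le h(z),\ i\le\bar\psi\},\\
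\text{upper at }i[g_0]:&\quad r\lor p_i^*\lor\bigvee\{\psi^{T_z}:|\psi|\le h(z),\ i\not\le\bar\psi\}.
\end{align*}
Both valuations fix the variables of $\Sigma$. To see that these are systems, compare a lower attachment indexed by $i'$ with an upper one indexed by $i$. If $i\not\le i'$, then $p_{i'}\le p_i^*$. If both are extra, then $r$ lies between them. In all other cases their points are in the required order.

The recursion is well founded. For a given size, (R1) refers only to smaller terms. Then (R2) uses $S_z$ only when $h(z)<|\varphi|$. Finally, (R3) uses $\kappa_S$ and $\kappa_S^*$ only where they involve smaller terms. Note also that a homomorphism of $\V$-algebras takes systems to systems and preserves all values $\varphi^S$.

By distributivity, the value of a product $\chi$ is a join of \emph{contributions}, one from each lower attachment. An attachment $c$ at $(y,a',b)$ contributes
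\begin{equation}\label{eq:contrib}
c\land\bigvee_{\substack{a\le\min(a',|\chi|-1)\\ (y,a,b)\in[\chi]}}\ \bigwedge_{\substack{\psi\in\lambda(y,a,b)\\ |\psi|\le a}}\psi^S .
\end{equation}
Dually, the value of a residual is a meet of contributions of upper attachments.

\subsection{Stability and truth}

\begin{Lemma}[Stability]\label{lm:stab}
Let $\varphi\in\Sigma$ and $k\ge|\varphi|$.
\begin{enumerate}
\item If $\varphi$ is multiplicative, then $[\varphi]$ is invariant under $\sim_{|\varphi|-1}$.
\item If a system $S'$ arises from $S$ by moving attachments to $\sim_k$-equivalent points, then $\varphi^{S'}=\varphi^S$.
\item The sets $\{z:\varphi\in\lambda(z)\}$, $[\varphi]^+$ and $[\varphi]^-$ are invariant under $\sim_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $|\varphi|$.

(1) Let $s,t$ be the immediate subterms, let $n=|s|+|t|$, and let $z=(y,a,b)\sim_n z'=(y,a',b')$. Write $z_i=(y_i,a_i,b_i)$. All changes below preserve membership in $[s]^+$ and $[t]^\pm$, by (3) for $s$ and $t$.

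Suppose $z\in z_1\cdot z_2$ with $z_1\in[s]^+$ and $z_2\in[t]^+$. Replace $a_1$ by $\min(a_1,|s|)$ and $a_2$ by $\min(a_2,|t|)$. Then $a_1\oplus a_2\le\min(a,n)\le a'$. If $b\ne b'$, then $b_1,b_2\ge b\ge n$, and we raise both to $N$. Now $z'\in z_1\cdot z_2$.

Suppose $z_0\in z_1\cdot z$ with $z_1\in[s]^+$ and $z_0\notin[t]^-$. Replace $a_1$ by $\min(a_1,|s|)$ and $b_0$ by $\min(b_0,|t|)$. Then $b_0\oplus a_1\le\min(b,n)\le b'$. If $a\ne a'$, then $a_0,b_1\ge a\ge n$, and we raise both to $N$. Now $z_0\in z_1\cdot z'$. The other residual is symmetric.

(2) Only multiplicative terms need attention. By (1) and the induction hypothesis, \eqref{eq:contrib} and its dual are unchanged by such moves.

(3) Let $z=(y,a,b)\sim_k z'=(y,a',b')$. Their ranks agree when truncated at $k$. If $h(z)\ge|\varphi|$, both labels record the truth value of $\varphi$. Otherwise $h(z)=h(z')<|\varphi|$, the points are both low or both high, and $F_z=F_{z'}$. By (2), $T_z$ and $T_{z'}$ agree on terms of size at most $h(z)$. So $S_{z'}$ arises from $S_z$ by moves as in (2), and the labels agree on $\varphi$.

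For $[\varphi]^+$, the remaining case is $b=b'<|\varphi|$ and $a,a'\ge k$. Let $\varphi^S\not\le\kappa^*_S(z)$. At every attachment of $S$ whose $a$-coordinate is at least $k$, change that coordinate to $a'$. This is a monotone map of $Y$, so the result $S'$ is a system. By (2) and the invariance of labels, $\varphi^{S'}=\varphi^S$ and $\kappa^*_{S'}(z')\le\kappa^*_S(z)$. Thus $z'\in[\varphi]^+$. The argument for $[\varphi]^-$ is dual.
\end{proof}

\begin{Lemma}[Truth]\label{lm:truth}
For all $z\in Y$ and $\varphi\in\Sigma$:
\begin{enumerate}
\item if $|\varphi|\le h(z)$, then $\varphi^{S_z}=\varphi^{T_z}$ and $\ev(\varphi^{T_z})=\bar\varphi$;
\item if $|\varphi|\le\rho^+(z)$ and $\varphi$ is true at $z$, then $\varphi\in\lambda(z)$;
\item if $|\varphi|\le\rho^-(z)$ and $\varphi\in\lambda(z)$, then $\varphi$ is true at $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume the lemma for terms smaller than $\varphi$. All terms considered in Steps 1--3 have size at most $|\varphi|$.

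\emph{Step 1.} Let $\chi$ be multiplicative, with immediate subterms $s,t$, and put $n=|\chi|-1$. We claim that
\begin{itemize}
\item[(a)] if $\rho^+(z)\ge n$ and $\chi$ is true at $z$, then $z\in[\chi]$;
\item[(b)] if $\rho^-(z)\ge n$ and $z\in[\chi]$, then $\chi$ is true at $z$.
\end{itemize}
At all points used below, the relevant membership in $[s]^+$ or $[t]^\pm$ is given by the label, according to (R3). So the induction hypothesis applies to it.

Let $\chi=s\circ t$. For (a), take $y_1,y_2$ from (G2). Then $z$ lies in the product of $(y_1,|s|,N)\in[s]^+$ and $(y_2,|t|,N)\in[t]^+$. For (b), note that $z\in z_1\cdot z_2$ implies $\rho^-(z_1),\rho^-(z_2)\ge\rho^-(z)$, and apply (G1).

Let $\chi=s\ld t$. For (a), note that $z_0\in z_1\cdot z$ implies $\rho^-(z_1),\rho^+(z_0)\ge\rho^+(z)$. So if $z_1\in[s]^+$, then $s$ is true at $z_1$. By (G1), $t$ is true at $z_0$, whence $z_0\in[t]^-$. For (b), suppose $\chi$ is false at $z$ and take $y_1,y_0$ from (G3). Then $z_1=(y_1,|s|,N)\in[s]^+$ and $z_0=(y_0,N,|t|)\in z_1\cdot z$. As $\rho^-(z_0)=|t|$, we have $z_0\notin[t]^-$. Thus $z\notin[\chi]$. The case $t/s$ is symmetric.

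\emph{Step 2.} Let $c$ be a lower attachment at $z$ in a system $S$, and let $\chi$ be a product. If $\rho^-(z)\ge|\chi|$ and $\chi$ is false at $z$, then $c$ contributes $\bot$, by (b). If $h(z)\ge|\chi|$ and $\chi$ is true at $z$, then its contribution lies between
\[
c\land\bigwedge\{\psi^S:|\psi|<|\chi|,\ \psi\text{ true at }z\}\qquad\text{and}\qquad c.
\]
To see this, take $a=|\chi|-1$ in \eqref{eq:contrib} and use (a) and (R2).

Dually, let $d$ be an upper attachment at $z$ and $\chi$ a residual. If $\rho^+(z)\ge|\chi|$ and $\chi$ is true at $z$, then $d$ contributes $\top$. If $h(z)\ge|\chi|$ and $\chi$ is false at $z$, then its contribution lies between
\[
d\qquad\text{and}\qquad d\lor\bigvee\{\psi^S:|\psi|<|\chi|,\ \psi\text{ false at }z\}.
\]

\emph{Step 3.} For $i\in J$, the element $i^*=\ev(p_i^*)$ is the largest element of $A_M$ not above $i$. Call a system on $A$, with the given valuation, \emph{$m$-correct} if
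\begin{itemize}
\item each lower attachment is some $i\in J$ at a point $i[g]$ with $\rho^-(g)\ge m$;
\item each upper attachment is some $i^*$ at a point $i[g]$ with $\rho^+(g)\ge m$;
\item each $i\in J$ has an attachment of each kind with $h(g)\ge m$.
\end{itemize}
Lower attachments $\bot$ and upper attachments $\top$ have no effect and are disregarded. In an $m$-correct system, $\psi^S=\bar\psi$ whenever $|\psi|\le m$. Indeed, by Step 2 and induction, a product $\chi$ has the value $\bigvee\{i:i\le\bar\chi\}$ and a residual $\chi$ has the value $\bigwedge\{i^*:i\not\le\bar\chi\}$. Both equal $\bar\chi$.

\emph{Step 4.} The image of $T_z$ under $\ev$ is $h(z)$-correct, which gives the second half of (1). For the first half, only multiplicative $\varphi$ needs attention, and smaller terms have the same values in $S_z$ and $T_z$. By Step 2, an extra lower attachment contributes at most what the corresponding $p_i$ contributes. Dually, an extra upper attachment contributes at least what $p_i^*$ does. So $\varphi^{S_z}=\varphi^{T_z}$.

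For (2) and (3) we may assume $|\varphi|>h(z)$. Write $z=j[g]$ as in the definition of $F_z$. If $z$ is low, (2) is vacuous. By (1), substituting $\top$ for $r$ and applying $\ev$ turns $S_z$ into a $\rho^-(z)$-correct system. Hence $\ev(\varphi^{S_z}(\top))=\bar\varphi$ when $|\varphi|\le\rho^-(z)$. If moreover $\varphi^{S_z}\in F_j^\downarrow$, Lemma~\ref{lm:filters} gives $j\le\bar\varphi$. This proves (3).

If $z$ is high, (3) is vacuous. Substituting $\bot$ for $r$ and applying $\ev$ gives a $\rho^+(z)$-correct system. So if $\varphi$ is true at $z$ and $|\varphi|\le\rho^+(z)$, then $\varphi^{S_z}(\bot)\in G_j$. Hence $\varphi^{S_z}\in F_j^\uparrow$, which proves (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:c2}]
By Lemma~\ref{lm:truth}(1) and (R2),
\begin{equation}\label{eq:label}
\lambda(z)=\{\varphi\in\Sigma:\varphi^{S_z}\in F_z\}.
\end{equation}
Let $z=j[g]$ as before. If $z$ is low, then $F_z$ contains the lower attachment $p_j$ at $z$ and omits the extra upper attachment indexed by $j$. If $z$ is high, it contains the extra lower attachment indexed by $j$ and omits $p_j^*$. Together with \eqref{eq:label}, this gives
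\begin{equation}\label{eq:sep}
\kappa_{S_z}(z)\in F_z,\qquad\kappa^*_{S_z}(z)\notin F_z .
\end{equation}

Let $C$ be free on the variables of $\Sigma$ and new variables $e_z,e_z^*$ $(z\in Y)$. Let $U$ be the system on $C$ that has, at each $z$, the lower attachment $e_z$ and the upper attachment $e_z^*\lor\bigvee_{z'\not\le z}e_{z'}$. Given any system $S$, extend its valuation by sending $e_z$ to the join of its lower attachments at $z$, and $e_z^*$ to the meet of its upper ones. This homomorphism takes $\varphi^U,\kappa_U,\kappa_U^*$ to $\varphi^S,\kappa_S,\kappa_S^*$.

It follows that $(Y,\kappa_U,\kappa^*_U)$ is a finite chart. Condition (C1) comes from \eqref{eq:sep}. For (C2), let $z\not\le z'$. No point above $z$ is below a point below $z'$. So every lower attachment occurring in $\kappa_U(z)$ is below every upper attachment occurring in $\kappa^*_U(z')$.

In this chart, $(\varphi^U)^+=[\varphi]^+$. At a point $z=(y,a,b)$ with $b<|\varphi|$, this is (R3), since $U$ maps to every system. Suppose $b\ge|\varphi|$. If $\varphi\notin\lambda(z)$, then $\varphi^U\le\kappa^*_U(z)$ by definition. If $\varphi\in\lambda(z)$, this inequality fails by \eqref{eq:label} and \eqref{eq:sep}. Dually, $(\varphi^U)^-=[\varphi]^-$.

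For $\chi=s\circ t$, the chart therefore gives $s^U\circ t^U=\bigvee\{\kappa_U(z):z\in[\chi]\}$. Consider $z=(y,a,b)\in[\chi]$ with $a\ge|\chi|$. By Lemma~\ref{lm:stab}, the point $z'=(y,|\chi|-1,b)$ lies in $[\chi]$, and $\kappa_U(z)\le\kappa_U(z')$. So the join equals $\chi^U$. The residuals are treated dually. By induction, the value of each $\varphi\in\Sigma$ in the chart is $\varphi^U$.

Finally, choose $j\in J$ below the value of the left side of our inequality and not below that of the right side. The point $z=j[N,N,N]$ has $h(z)=N$, so $\lambda(z)$ contains the left side and omits the right side. Hence the inequality fails in the chart.
\end{proof}

\section{Features of the boundary}\label{sec:features}

The proofs separate three ingredients of a tiling. Associativity completes a staircase to a grid. An excluded middle makes the staircase continue indefinitely. A case distinction forces each new grid point to take a colour. Without the second ingredient, a bounded number of grades suffices. Without the third, the new points can be left undecided, and a finite semigroup keeps track of them.

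Residuals change this in two ways. They supply the colours, so case distinctions become irrelevant. They also let the staircase grow in the opposite direction, driven by an explosion, as in \cite{GJKR}. This explains why intuitionistic negation is harmless for an associative operator but not for a residuated one.

Neither criterion can be read off from the strength of the base logic alone, because each law in Definition~\ref{def:laws} pairs a validity with a non-validity. Nor does decidability pass to the finite-valued approximations of a logic: G\"odel algebras with an associative operator are decidable, although this fails over each of their nontrivial proper subvarieties.

Our theorems concern a product without a unit, and the decidability proofs assume no axioms linking the product to the further operations of $\V$. The undecidability proofs use disjoint union. They therefore do not subsume the results of \cite{Knu,GJKR} for ordinary union, or those of \cite{GJKR} for product-free fragments. We leave open where the boundary lies for monoids, for products arising from semilattices, and over non-distributive lattices.

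\end{document}
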